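\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\PG}{PG}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Skew Hadamard Difference Sets]
{Nonexistence of Skew Hadamard Difference Sets in Some Nonelementary Abelian $p$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification} 05B10, 05E30, 11R18}


\begin{abstract}
It is conjectured that an abelian group with a skew Hadamard difference
set is elementary abelian. We do not settle the conjecture, but we prove
it for infinite families of groups allowed by the 1994 exponent bound of
Chen, Xiang and Sehgal. We show that $\Z_{p^2}^n\times\Z_p^b$ has no such
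difference set when $b<5$ and $p\ge 2n-1$. We also exclude the groups
$\Z_{p^s}^2\times\Z_p^{2s-1}$ for all $p$ and all $s\ge2$, along with
every group of order $p^{4s-1}$ that contains $\Z_{p^s}^3$. Consequently,
for $p\ge5$ the only possible counterexample of order at most $p^9$ is
$\Z_{p^2}^2\times\Z_p^5$. The same results hold for Paley type partial
difference sets of nonsquare order. The proofs combine $p$-adic estimates
for character sums over subgroups with Parseval's identity.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be an abelian group of order $v$, written additively. A
$k$-subset $D$ of $G$ is a {\em $(v,k,\lambda)$-difference set} if each
nonzero element of $G$ can be written in exactly $\lambda$ ways as a
difference of two elements of $D$. It is {\em skew Hadamard} if $G$ is
the disjoint union of $D$, $-D$ and $\{0\}$. The symmetric counterpart is
a {\em Paley type partial difference set}. This is a set $D=-D$ of
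$(v-1)/2$ nonzero elements whose differences cover each element of $D$
exactly $(v-5)/4$ times and each other nonzero element exactly $(v-1)/4$
times. The nonzero squares in a finite field of odd order give one or the
other \cite{paley}.

Many other skew Hadamard difference sets have been found, for instance by
Ding and Yuan \cite{dy}, Muzychuk \cite{muz}, and Feng and Xiang
\cite{fx}. All known abelian examples lie in elementary abelian groups,
and it is a long-standing conjecture that this must be so. The question
appears as Problem~14 in the recent survey \cite{survey}. Paley type
partial difference sets do exist in nonelementary abelian $p$-groups of
square order \cite{davis}, so for them the corresponding question
concerns nonsquare orders.

Johnsen \cite{johnsen} and Camion and Mann \cite{cm} showed that an
abelian group with a skew Hadamard difference set has order $p^m$, where
$p\equiv3\pmod4$ is prime and $m$ is odd, and they bounded its exponent.
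The best published bound we know of is due to Chen, Xiang and Sehgal
\cite{cxs}: if the exponent is $p^s$ with $s\ge2$, then
\begin{equation}\label{cxsbound}
s\le (m+1)/4 .
\end{equation}
This proves the conjecture for $m\le5$. Ma \cite{ma} showed that an
abelian group of nonsquare order with a Paley type partial difference set
has order $p^m$ with $p\equiv1\pmod4$ and $m$ odd. Exponent bounds that
cover this case can be found in \cite{xiang} and \cite{sl}.

This paper gives a partial answer to the conjecture. We rule out several
infinite families of groups that satisfy (\ref{cxsbound}), some of
unbounded rank and some of unbounded exponent. The bound (\ref{cxsbound})
comes from a subgroup on which the character sums of $D$ would be
divisible by too high a power of $p$. We look instead at subgroups on
which the divisibility is exactly as high as Parseval's identity permits.
Such a subgroup inherits a skew Hadamard difference set from $G$, and we
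show that certain families of subgroups cannot all inherit one.

From now on $p$ is an odd prime, $m$ is odd, and $G$ is an abelian group
of order $p^m$. A {\em Paley set} in $G$ means a skew Hadamard difference
set if $p\equiv3\pmod4$, and a Paley type partial difference set if
$p\equiv1\pmod4$. By the results just quoted, this covers every case of
interest. We write $\eta$ for the quadratic character modulo $p$, and
$\wh G$ for the group of complex characters of $G$. The following
standard lemma is obtained by applying a character to the defining
equation in the group ring (see \cite{cxs}, \cite{ma}).

\begin{lemma}\label{values}
If $D$ is a Paley set in $G$, then every nonprincipal $\chi\in\wh G$
satisfies
$$\Bigl(1+2\sum_{x\in D}\chi(x)\Bigr)^2=\eta(-1)\,p^m .$$
\end{lemma}

\subsection{The sign function}

Fix a Paley set $D$ in $G$. Define $f:G\to\{0,\pm1\}$ by $f(0)=0$,
$f(x)=1$ for $x\in D$, and $f(x)=-1$ otherwise. For a subgroup $S$ of $G$
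and a character $\chi$ of $S$ (or of a larger subgroup), put
$$f(S,\chi)=\sum_{x\in S}f(x)\chi(x).$$
We write $S[p]=\{x\in S\mid px=0\}$.

Let $\xi=e^{2\pi i/p}$, and let $g=\sum_{t=1}^{p-1}\eta(t)\xi^t$ be the
quadratic Gauss sum, so that $g^2=\eta(-1)p$. Then $f(G,1)=0$, and
Lemma~\ref{values} says that
\begin{equation}\label{fvalues}
f(G,\chi)=\pm\, p^{(m-1)/2}g\qquad(\chi\ne1).
\end{equation}
All our character sums lie in cyclotomic fields of $p$-power order. Such
a field has a unique prime above $p$, and we denote the corresponding
valuation by $\nu$, normalized so that $\nu(p)=1$. Thus $\nu(g)=1/2$, and
$\nu(1-\zeta)=1/(p^{j-1}(p-1))$ if $\zeta$ is a root of unity of order
$p^j>1$.

The next lemma collects the facts that underlie the known exponent
bounds. Part (a) is the multiplier theorem of \cite{johnsen} and
\cite{cm}.

\begin{lemma}\label{basic}
Let $S$ be a subgroup of $G$ and let $\chi\in\wh S$.

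\noindent(a). If $p\nmid t$, then $f(tx)=\eta(t)f(x)$ for all $x\in G$.

\noindent(b). For every $z\in G$ we have
$\nu\bigl(\sum_{x\in S}f(z+x)\chi(x)\bigr)\ge\log_p|S|-m/2$.

\noindent(c). The function $f$ is constant on each set
$x+\langle px\rangle$, and
$$\nu\bigl(f(S,\chi)-f(S[p],\chi)\bigr)\ge1.$$
\end{lemma}

\begin{proof}
(a). The automorphism that raises $p$-power roots of unity to the $t$-th
power multiplies $g$ by $\eta(t)$. Hence (\ref{fvalues}) gives
$f(G,\psi^t)=\eta(t)f(G,\psi)$ for all $\psi\in\wh G$, and the claim
follows by Fourier inversion.

(b). By Fourier inversion the sum equals
$\frac{|S|}{|G|}\sum_\psi f(G,\psi)\overline{\psi(z)}$, where $\psi$ runs
over the extensions of $\chi$ to $G$. Each $f(G,\psi)$ is zero or has
valuation $m/2$.

(c). We have $x+\langle px\rangle=\{tx\mid t\equiv1\bmod p\}$, so the
first claim follows from (a). The sets $x+\langle px\rangle$ with
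$x\in S\setminus S[p]$ partition $S\setminus S[p]$. The sum of $\chi$
over such a set is $0$ or $|\langle px\rangle|\chi(x)$, and both are
divisible by $p$.
\end{proof}

We will use Parseval's identity in a relative form. For a subgroup $Y$ of
$G$, a character $a\in\wh Y$ and a coset $c=z+Y$, put
$$\gamma(c,a)=\Bigl|\sum_{y\in Y}f(z+y)a(y)\Bigr|^2 .$$
This does not depend on the choice of $z$ in $c$. If $Y\le S\le G$, then
orthogonality of the characters of $S/Y$ gives
\begin{equation}\label{parseval}
\sum_{c\in S/Y}\gamma(c,a)=\frac{|Y|}{|S|}
\sum_{\chi\in\wh S,\ \chi|_Y=a}|f(S,\chi)|^2 .
\end{equation}

\subsection{Flat subgroups}

We regard the subgroups of $G[p]$ as vector spaces over $\Z_p$. A nonzero
subspace $V$ of $G[p]$ is called {\em flat} if $|f(V,\chi)|^2=|V|$ for
every nonprincipal $\chi\in\wh V$. Informally, $V$ is flat when $D\cap V$
is again a Paley set.

\begin{lemma}\label{flat}
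Let $V$ be a subspace of $G[p]$ of dimension $d\ge1$.

\noindent(a). We have $f(V,1)=0$. If $\chi\ne1$, then
$f(V,\chi)=\kappa g$ for an odd integer $\kappa$. In particular
$\nu(f(V,\chi))\in\frac12+\Z$.

\noindent(b). The mean of $|f(V,\chi)|^2$ over all $\chi\ne1$ is $p^d$,
and some $\chi\ne1$ satisfies $\nu(f(V,\chi))\le d/2$.

\noindent(c). If $d$ is odd and $\nu(f(V,\chi))>d/2-1$ for all
$\chi\ne1$, then $V$ is flat.
\end{lemma}

\begin{proof}
(a). By Lemma~\ref{basic}~(a), the sum of $f$ over any subgroup is zero.
Let $\chi\ne1$, and let $\kappa$ be the sum of $f(x)$ over the $p^{d-1}$
elements $x\in V$ with $\chi(x)=\xi$. This is a sum of an odd number of
signs. For $p\nmid t$, the corresponding sum over $\chi(x)=\xi^t$ is
$\eta(t)\kappa$, and the sum over $\ker\chi$ is zero. So
$f(V,\chi)=\kappa g$.

(b). Parseval's identity gives $\sum_\chi|f(V,\chi)|^2=p^d(p^d-1)$. By
(a) we have
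\begin{equation}\label{size}
|f(V,\chi)|^2\ge p^{2\nu(f(V,\chi))}\qquad(\chi\ne1),
\end{equation}
so the valuations cannot all exceed $d/2$.

(c). By (a), every valuation is at least $d/2$. By (\ref{size}), every
$|f(V,\chi)|^2$ with $\chi\ne1$ is then at least its mean value $p^d$, so
it equals $p^d$.
\end{proof}

Write $G\cong\Z_{p^{\lambda_1}}\times\Z_{p^{\lambda_2}}\times\cdots$ with
$\lambda_1\ge\lambda_2\ge\cdots$, where $\lambda_i=0$ when $i$ exceeds the
rank of $G$. Part (a) of the next lemma is our first source of flat
subspaces. Part (b) contains (\ref{cxsbound}) and is not claimed as new.
We include its short proof so that both residue classes of $p$ are
covered.

\begin{lemma}\label{rankthree}
(a). If $S\le G$ has rank $3$ and $\log_p|S|\ge(m+3)/2$, then $S[p]$ is
flat.

\noindent(b). If $s=\lambda_1\ge2$, then $\lambda_2=s$ and $m\ge4s-1$.
\end{lemma}

\begin{proof}
Suppose that $S\le G$ and $\log_p|S|\ge(m+3)/2$. Every character $\chi$
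of $S[p]$ extends to $S$, so Lemma~\ref{basic} (b) and (c) give
$\nu(f(S[p],\chi))\ge1$. By Lemma~\ref{flat}~(a), this valuation is at
least $3/2$. If $S$ has rank $3$, then Lemma~\ref{flat}~(c) shows that
$S[p]$ is flat, which proves (a). If $S$ has rank $2$, we contradict
Lemma~\ref{flat}~(b). Hence $\lambda_1+\lambda_2\le(m+1)/2$ whenever
$\lambda_2\ge1$.

It remains to show that $\lambda_2=s$. Otherwise $Y=p^{s-1}G$ has order
$p$. By Lemma~\ref{basic}~(c), $f$ is constant on $x+Y$ for each of the
$(1-1/p)|G|$ elements $x$ of order $p^s$. The left side of
(\ref{parseval}), with $S=G$ and $a=1$, is then at least $(p-1)|G|$. The
right side is $|G|-p$, a contradiction.
\end{proof}

\section{Nonexistence of Paley Sets in Nonelementary Abelian Groups}

Our main result is the following.

\begin{thm}\label{main}
Let $G$ be an abelian group of order $p^m$, $m$ odd, with invariants
$\lambda_1\ge\lambda_2\ge\cdots$ and $s=\lambda_1\ge2$. Suppose that $G$
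contains a Paley set.

\noindent(a). If $G\cong\Z_{p^2}^n\times\Z_p^b$ and $p\ge2n-1$, then
$b\ge5$.

\noindent(b). If $\lambda_3\le1$, then $m\ge4s+1$.

\noindent(c). We have $\lambda_1+\lambda_3+\lambda_4\le(m+1)/2$.
\end{thm}

Parts (b) and (c) restrict the groups that can attain the bound
(\ref{cxsbound}).

\begin{cor}\label{equality}
If a group of order $p^{4s-1}$ and exponent $p^s$, $s\ge2$, contains a
Paley set, then $\lambda_3\ge2$, $\lambda_4\ge1$ and
$\lambda_3+\lambda_4\le s$. In particular, $s\ge3$ and $\lambda_3<s$.
\end{cor}

\begin{proof}
The first and third inequalities are parts (b) and (c) of the theorem.
The second holds because $\sum_{i\ge3}\lambda_i=2s-1>\lambda_3$.
\end{proof}

Together with part (a), this leaves very few groups in the first orders
not covered by (\ref{cxsbound}).

\begin{cor}\label{small}
Let $G$ be a nonelementary abelian group of order $p^m$, $m$ odd, that
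contains a Paley set. Then $m\ge9$.

\noindent(a). If $m=9$ and $p\ge5$, then
$G\cong\Z_{p^2}^2\times\Z_p^5$. If $m=9$ and $p=3$, then $G$ is
isomorphic to $\Z_9^2\times\Z_3^5$ or $\Z_9^3\times\Z_3^3$.

\noindent(b). If $m=11$ and $p\ge11$, then $G$ is isomorphic to one of
$$\Z_{p^2}^2\times\Z_p^7,\qquad \Z_{p^2}^3\times\Z_p^5,\qquad
\Z_{p^3}^2\times\Z_{p^2}\times\Z_p^3 .$$
\end{cor}

\begin{proof}
Lemma~\ref{rankthree} (b) and Corollary~\ref{equality} give $m\ge9$. If
$m=9$, then $G\cong\Z_{p^2}^n\times\Z_p^{9-2n}$ with $2\le n\le4$.
Theorem~\ref{main}~(c) excludes $n=4$, and Theorem~\ref{main}~(a)
excludes $n=3$ for $p\ge5$.

Let $m=11$. If $s=3$, then Corollary~\ref{equality} forces $\lambda_3=2$
and $\lambda_4=1$. If $s=2$ and $p\ge11$, then Theorem~\ref{main}~(a)
excludes four or five factors $\Z_{p^2}$.
\end{proof}

The proof of Theorem~\ref{main} has two ingredients. We first show that
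two configurations of flat subspaces are impossible, or nearly so. We
then produce flat subspaces of dimension greater than $3$, for which the
congruence modulo $p$ in Lemma~\ref{basic}~(c) is too weak. The first
configuration consists of all hyperplanes through a subspace of
codimension $3$.

\begin{lemma}\label{planes}
Let $Y<V\le G[p]$, where $\dim Y$ is odd and $\dim V/Y=3$. Then some
hyperplane of $V$ containing $Y$ is not flat.
\end{lemma}

\begin{proof}
For $c\in V/Y$, let $\mu(c)=\sum_{x\in c}f(x)$, so that
$\gamma(c,1)=\mu(c)^2$. We have $\mu(0)=0$, and $\mu(tc)=\eta(t)\mu(c)$
when $p\nmid t$. Therefore
$$h(\langle c\rangle)=\mu(c)^2-|Y|$$
is a well-defined function on the points of the projective plane
$\PG(V/Y)$.

Suppose that every hyperplane $S$ of $V$ containing $Y$ is flat. Then
(\ref{parseval}) with $a=1$ gives
$\sum_{c\in S/Y}\mu(c)^2=(p^2-1)|Y|$. This says that $h$ sums to zero on
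every line of the plane. Adding over all lines shows that $h$ has total
sum zero. Adding over the $p+1$ lines through a point $P$ then gives
$p\,h(P)=0$. Thus $\mu(c)^2=|Y|$ for all $c\ne0$. This is impossible,
since $\mu(c)$ is an integer and $|Y|$ is not a square.
\end{proof}

In the second configuration the fixed subspace has even dimension. Here
flatness forces an imbalance among its characters.

\begin{lemma}\label{lines}
Let $Y<V\le G[p]$, where $\dim Y$ is even and positive and
$\dim V/Y\ge2$. Suppose that $Y+\langle w\rangle$ is flat for every
$w\in V\setminus Y$. Then there is a nonprincipal $a\in\wh Y$ such that
$$\sum_{c\in V/Y}\gamma(c,a^j)<|V|\qquad\text{for }1\le j\le p-1 .$$
In particular, $V$ is not flat.
\end{lemma}

\begin{proof}
For $a\ne1$, put $t(a)=\gamma(Y,a)=|f(Y,a)|^2$. Applying
(\ref{parseval}) to a flat subspace $S=Y+\langle w\rangle$ gives
$\sum_{c\in S/Y}\gamma(c,a)=p|Y|$. There are
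$N=(|V/Y|-1)/(p-1)>1$ such subspaces, and they partition the nonzero
elements of $V/Y$. Hence
$$\sum_{c\in V/Y}\gamma(c,a)=t(a)+N\bigl(p|Y|-t(a)\bigr)
=|V|+(N-1)\bigl(|Y|-t(a)\bigr).$$

By Lemma~\ref{flat}, the numbers $t(a)$ have mean $|Y|$, and each is $p$
times a square. Since $|Y|$ is a square, no $t(a)$ equals $|Y|$. So
$t(a)>|Y|$ for some $a\ne1$. Lemma~\ref{basic}~(a) shows that
$t(a^j)=t(a)$ for $1\le j\le p-1$, and the inequality follows.

If $V$ were flat, then (\ref{parseval}) with $S=V$ would make the sum
equal to $|V|$.
\end{proof}

We turn to the divisibility estimate. It says that in passing from a sum
over $\Z_{p^2}^r$ to a sum over its subgroup of exponent $p$, we keep
almost half of the valuation. The lemma is in the spirit of Fleck's
congruence for binomial coefficients and of its use by Wilson
\cite{wilson}. Its proof rests on Newton interpolation at roots of unity.
Let $\zeta=e^{2\pi i/p^2}$ and $\cO=\Z[\zeta]$.

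\begin{lemma}\label{half}
Let $H=\Z_{p^2}^r$, let $u:H\to\cO$, and let $\theta$ be a real number.
If $\nu\bigl(\sum_{h\in H}u(h)\psi(h)\bigr)\ge\theta$ for all
$\psi\in\wh H$, then
$$\nu\Bigl(\sum_{h\in H[p]}u(h)\Bigr)\ge\frac12\Bigl(\theta-\frac rp\Bigr).$$
\end{lemma}

\begin{proof}
Put $e=p(p-1)$. For $0\le k<p^2$, define
$$B_k(T)=\prod_{i=0}^{k-1}(T-\zeta^i),\qquad
v_k=\nu\bigl(B_k(\zeta^k)\bigr)=\sum_{j=1}^k\nu(1-\zeta^j).$$
If $k=\alpha+p\beta$ with $0\le\alpha,\beta<p$, then
$ev_k=\alpha+(2p-1)\beta$. For $0\le l<k$ we have $B_k(\zeta^l)=0$. For
$k\le l<p^2$, the quotient $B_k(\zeta^l)/B_k(\zeta^k)$ is the Gaussian
binomial coefficient $\binom lk_{\!\zeta}$, which lies in $\cO$. Thus
$\nu(B_k(\zeta^l))\ge v_k$ for all $l$.

Let $\sigma:\cO[T]\to\cO$ be the linear map that sends $T^j$ to $1$ if
$p\mid j$ and to $0$ otherwise. It vanishes on multiples of $T^p-1$. We
claim that
\begin{equation}\label{onevar}
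\nu(\sigma(B_k))\ge\frac12\Bigl(v_k-\frac1p\Bigr).
\end{equation}
We obtain this by adding two estimates.

For the first estimate, note that $B_k$ is divisible by the product of
the $\beta$ polynomials
$$\prod_{i=0}^{p-1}(T-\zeta^{pj+i})
=\sum_{l=0}^p(-1)^l\zeta^{pjl+l(l-1)/2}\binom pl_{\!\zeta}T^{p-l},
\qquad 0\le j<\beta .$$
For $0<l<p$, the coefficient $\binom pl_{\!\zeta}$ has valuation
$1/(p-1)-1/e=1/p$. Modulo $T^p-1$, the terms with $l=0$ and $l=p$ add up
to $1-\zeta^{p(p-1)/2}$, which has valuation $1/(p-1)$. So modulo
$T^p-1$, each of these $\beta$ polynomials has all its coefficients of
valuation at least $1/p$. Hence
\begin{equation}\label{est1}
e\,\nu(\sigma(B_k))\ge(p-1)\beta .
\end{equation}

For the second estimate, expand $B_k$ in powers of $T-1$. Since
$\nu(1-\zeta^i)\ge1/e$ for all $i$, the coefficient of $(T-1)^l$ has
valuation at least $(k-l)/e$. Moreover
$$\sigma\bigl((T-1)^l\bigr)=\frac1p\sum_{j=0}^{p-1}(\xi^j-1)^l$$
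is an integer of valuation at least $l/(p-1)-1$. The contribution of
$(T-1)^l$ to $\sigma(B_k)$ therefore has valuation at least
$$\frac1e\bigl(k-l+\max(0,pl-e)\bigr).$$
This expression is smallest at $l=p-1$, so
\begin{equation}\label{est2}
e\,\nu(\sigma(B_k))\ge k-(p-1).
\end{equation}
The right sides of (\ref{est1}) and (\ref{est2}) add up to
$ev_k-(p-1)$, and (\ref{onevar}) follows.

Now consider the polynomial
$$U(T_1,\ldots,T_r)=\sum_{h}u(h)\,T_1^{h_1}\cdots T_r^{h_r},
\qquad 0\le h_i<p^2 .$$
Since $B_k$ is monic of degree $k$, we can write
$$U=\sum_{\bf k}u_{\bf k}\,B_{k_1}(T_1)\cdots B_{k_r}(T_r),
\qquad u_{\bf k}\in\cO,$$
where ${\bf k}=(k_1,\ldots,k_r)$ and $0\le k_i<p^2$. Put
$v_{\bf k}=v_{k_1}+\cdots+v_{k_r}$.

We show by induction on $k_1+\cdots+k_r$ that
$\nu(u_{\bf k})\ge\theta-v_{\bf k}$. By hypothesis,
$U(\zeta^{k_1},\ldots,\zeta^{k_r})$ has valuation at least $\theta$. Only
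the terms indexed by ${\bf l}$ with $l_i\le k_i$ for all $i$ contribute
to this value. Those with ${\bf l}\ne{\bf k}$ have valuation at least
$\nu(u_{\bf l})+v_{\bf l}\ge\theta$, by induction. The remaining term has
valuation $\nu(u_{\bf k})+v_{\bf k}$, which must therefore be at least
$\theta$.

Since also $\nu(u_{\bf k})\ge0$, we have
$\nu(u_{\bf k})\ge(\theta-v_{\bf k})/2$. Finally, applying $\sigma$ in
each variable gives
$$\sum_{h\in H[p]}u(h)=\sum_{\bf k}u_{\bf k}\,
\sigma(B_{k_1})\cdots\sigma(B_{k_r}).$$
By (\ref{onevar}), each term on the right has valuation at least
$$\frac{\theta-v_{\bf k}}2+\frac{v_{\bf k}-r/p}2
=\frac12\Bigl(\theta-\frac rp\Bigr).\qedhere$$
\end{proof}

We could apply Lemma~\ref{half} to $f$ directly. However, using the
multipliers first saves one coordinate, and this saving is what brings
$p=5$ into Corollary~\ref{small}~(a).

\begin{lemma}\label{socle}
Let $G=H\times W$ with $H\cong\Z_{p^2}^n$ and $W\cong\Z_p^b$. Let $W_0$
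be a subspace of $W$, let $V=H[p]\times W_0$, and let $d=\dim V$. Then
every $\chi\in\wh V$ satisfies
$$\nu(f(V,\chi))\ge\frac d2-\frac b4-\frac{n-1}{2p}.$$
\end{lemma}

\begin{proof}
Put $S=H\times W_0$, so that $S[p]=V$, and extend $\chi$ to $S$. Let
$$\theta=\log_p|S|-m/2=d-b/2 .$$
The bound to be proved is $\frac12(\theta-\frac{n-1}p)$. It is trivial if
$\theta<0$, so assume $\theta\ge0$. By Lemma~\ref{basic}~(b) we have
$\nu(f(S,\chi))\ge\theta$, so $f(S,\chi)$ satisfies the bound. It
therefore suffices to prove the same bound for the sum of $f(x)\chi(x)$
over $x\in S\setminus V$.

We split this sum according to the subgroup $L=\langle px\rangle$, which
has order $p$ and lies in $H[p]$. Given $L$, write
$H=\langle z\rangle\times H'$ with $\langle pz\rangle=L$ and
$H'\cong\Z_{p^2}^{n-1}$. The elements $x\in S$ with
$\langle px\rangle=L$ are then the elements $jz+h+w$, where $j$ is a unit
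modulo $p^2$, $h\in H'[p]$ and $w\in W_0$. By Lemma~\ref{basic}~(c),
$f(jz+h+w)$ depends only on $j$ modulo $p$ when $h$ and $w$ are fixed. So
the part of the sum belonging to $L$ is zero if $\chi(pz)\ne1$. If
$\chi(pz)=1$, it equals
$$p\sum_{j=1}^{p-1}\chi(jz)\sum_{h\in H'[p]}u_j(h),$$
where we define, for every $h\in H'$,
$$u_j(h)=\sum_{w\in W_0}f(jz+h+w)\chi(h+w).$$

For $\psi\in\wh{H'}$, the sum $\sum_{h\in H'}u_j(h)\psi(h)$ is a
character sum of $f$ over the coset $jz+(H'\times W_0)$. Its valuation is
at least $\theta-2$, by Lemma~\ref{basic}~(b). Lemma~\ref{half}, with
$r=n-1$, now shows that the part belonging to $L$ has valuation at least
$$1+\frac12\Bigl(\theta-2-\frac{n-1}p\Bigr)
=\frac12\Bigl(\theta-\frac{n-1}p\Bigr).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a). Write $G=H\times W$ as in Lemma~\ref{socle}, and put $Y=H[p]$. Since
$m=2n+b$ is odd, we must rule out $b=1$ and $b=3$. The hypothesis on $p$
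gives $(n-1)/(2p)<1/4$. So for every subspace $V$ with $Y\le V\le G[p]$
and every $\chi\in\wh V$, Lemma~\ref{socle} yields
\begin{equation}\label{strict}
\nu(f(V,\chi))>\frac{\dim V}2-\frac{b+1}4 .
\end{equation}

Suppose that $b=1$. One of $Y$ and $G[p]$ has even dimension $d$, and we
take $V$ to be that one. For $\chi\ne1$, the valuation of $f(V,\chi)$
lies in $\frac12+\Z$ and exceeds $(d-1)/2$. It is therefore at least
$(d+1)/2$, contrary to Lemma~\ref{flat}~(b).

Suppose that $b=3$. By (\ref{strict}) and Lemma~\ref{flat}~(c), every
subspace of odd dimension between $Y$ and $G[p]$ is flat. If $n$ is odd,
these include all hyperplanes of $G[p]$ containing $Y$, contrary to
Lemma~\ref{planes}. If $n$ is even, they include all the subspaces
$Y+\langle w\rangle$ with $w\in G[p]\setminus Y$, and also $G[p]$ itself.
This contradicts Lemma~\ref{lines}.

(b). By Lemma~\ref{rankthree}~(b), and because $m$ is odd, we only need
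to exclude $m=4s-1$. In that case $G=H\times W$ with
$H\cong\Z_{p^s}^2$ and $W\cong\Z_p^{2s-1}$. Put $Y=H[p]$. For nonzero
$w\in W$, the subgroup $H\times\langle w\rangle$ has rank $3$ and order
$p^{2s+1}=p^{(m+3)/2}$. So $Y+\langle w\rangle$ is flat by
Lemma~\ref{rankthree}~(a). Lemma~\ref{lines}, applied with $V=G[p]$,
gives a nonprincipal $a\in\wh Y$ such that
\begin{equation}\label{inside}
\sum_{j=1}^{p-1}\ \sum_{c\in G[p]/Y}\gamma(c,a^j)<(p-1)\,|G[p]| .
\end{equation}

We next estimate the contribution of the other cosets of $Y$. Let
$c=z+Y$, where $z$ has order $p^i$ with $i\ge2$. The subgroup
$L(c)=\langle p^{i-1}z\rangle$ has order $p$, lies in $Y$, and does not
depend on the choice of $z$ in $c$. By Lemma~\ref{basic}~(c), the
restriction of $f$ to $c$ is invariant under translation by $L(c)$. Hence
$\gamma(c,a^j)=0$ for $1\le j\le p-1$ unless $L(c)=\ker a$.

Suppose that $L(c)=\ker a$. Let $\epsilon_0,\ldots,\epsilon_{p-1}$ be the
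values of $f$ on the $p$ cosets of $L(c)$ contained in $c$. These are
signs, so their sum is odd. Parseval's identity on $Y/L(c)$ gives
$$\sum_{j=1}^{p-1}\gamma(c,a^j)
=p^2\Bigl(p^2-\bigl(\epsilon_0+\cdots+\epsilon_{p-1}\bigr)^2\Bigr)
\le p^2(p^2-1).$$
The automorphisms of $H$ permute the $p+1$ subgroups of order $p$ in $Y$
transitively. Therefore exactly $(|G|-|G[p]|)/(p^2(p+1))$ cosets $c$
outside $G[p]$ satisfy $L(c)=\ker a$, and we obtain
\begin{equation}\label{outside}
\sum_{j=1}^{p-1}\ \sum_{c\in G/Y,\ c\not\subseteq G[p]}\gamma(c,a^j)
\le(p-1)\bigl(|G|-|G[p]|\bigr).
\end{equation}

The sum of the left sides of (\ref{inside}) and (\ref{outside}) is thus
less than $(p-1)|G|$. But (\ref{fvalues}) and (\ref{parseval}), with
$S=G$, show that this sum equals $(p-1)|G|$. This contradiction proves
(b).

(c). If $\lambda_4=0$, then
$\lambda_1+\lambda_3\le2s\le(m+1)/2$ by Lemma~\ref{rankthree}~(b). So
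assume that $\lambda_4\ge1$, and suppose that
$\lambda_1+\lambda_3+\lambda_4\ge(m+3)/2$. Let $x_1,\ldots,x_4$ generate
the first four cyclic factors of $G$, and put $y_i=p^{\lambda_i-1}x_i$.
Let $V=\langle y_1,y_2,y_3,y_4\rangle$ and $Y=\langle y_1\rangle$.

A hyperplane of $V$ containing $Y$ has the form $Y+\Pi$, where $\Pi$ is a
two-dimensional subspace of $\langle y_2,y_3,y_4\rangle$. Choose a basis
$w,w'$ of $\Pi$ with $w\in\langle y_2,y_3\rangle$. Then
$w=p^{\lambda_3-1}z$ and $w'=p^{\lambda_4-1}z'$ for some $z,z'\in G$.
Since $y_1,w,w'$ are independent, the subgroup
$S=\langle x_1,z,z'\rangle$ is the direct product of three cyclic groups
of orders $p^{\lambda_1}$, $p^{\lambda_3}$ and $p^{\lambda_4}$, and
$S[p]=Y+\Pi$. By Lemma~\ref{rankthree}~(a), $Y+\Pi$ is flat. As this
holds for every $\Pi$, we have contradicted Lemma~\ref{planes}.
\end{proof}

\noindent{\bf Remarks} (1). The condition $p\ge2n-1$ is used only to
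deduce (\ref{strict}). It holds for every odd prime when $n=2$, for
$p\ge5$ when $n=3$, and for $p\ge7$ when $n=4$.

(2). For $b=5$, Lemma~\ref{socle} gives a lower bound smaller than
$d/2-1$, so Lemma~\ref{flat}~(c) no longer applies. This is why the
argument stops at $\Z_{p^2}^2\times\Z_p^5$.

\section{Future Directions}

The conjecture remains open. Our results suggest the following test
cases.

(1). Does $\Z_{p^2}^2\times\Z_p^5$ contain a Paley set for some $p$? By
Corollary~\ref{small}, a negative answer would prove the conjecture for
all groups of order at most $p^9$ with $p\ge5$.

(2). Can the restriction on $p$ in Theorem~\ref{main}~(a) be removed? The
smallest group it leaves undecided is $\Z_9^3\times\Z_3^3$, which is also
a natural candidate for a computer search.

(3). Can (\ref{cxsbound}) be improved to $s\le(m-1)/4$ for every
nonelementary group? Only the groups described in
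Corollary~\ref{equality} remain to be excluded. The first of these is
$\Z_{p^3}^2\times\Z_{p^2}\times\Z_p^3$.

\end{document}
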